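\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\RG}{\mathcal G(n,r)}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}
\title[Realising sparse random geometric graphs]{Realising random geometric graphs of bounded average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random geometric graphs, unit disk graphs, realisation problem, average-case complexity}
\subjclass{Primary: 05C80}

\begin{abstract}
Place $n$ points independently and uniformly in a square of area $n$, join two of them when their distance is at most $r$, and then hide the points. We consider the sparse case, in which $r$ is a constant.

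We show that, if this constant is large enough, then with high probability we can find in polynomial time an \emph{exact} realisation of the graph: a family of points whose geometric graph is the given one, with no edge gained or lost. The same holds, much more easily, below the percolation threshold. Thus a problem which is NP-hard in the worst case can be solved on random instances of bounded average degree, although these instances contain holes, floppy parts and nearly degenerate configurations.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the model and the realisation problem. We then state the results, sketch the proof and describe related work.

\subsection{Random geometric graphs}
Take a finite set $V$, an embedding $\Phi:V\to\R^2$ and $r>0$. Joining two vertices whenever their images are at distance at most $r$ gives a \emph{geometric graph}, or \emph{unit disk graph}, of which $(\Phi,r)$ is a \emph{realisation}. The \emph{random geometric graph} $G\in\RG$ arises when the images are $n$ independent uniform points in a square of area $n$; see \cite{Gil,Pen}. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

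Throughout this paper $r$ is fixed, so the average degree tends to $\pi r^2$. There is a critical value $r_c$. For $r<r_c$ whp all components have $O(\log n)$ vertices, and for $r>r_c$ whp there is a giant component.

\subsection{The realisation problem}
The \emph{realisation problem} is to find a realisation of a geometric graph from its adjacency matrix. Deciding whether a realisation exists is NP-hard \cite{BK}, and indeed complete for the existential theory of the reals \cite{KM}. Integer realisations may need doubly exponentially large coordinates \cite{MM}.

\medskip\noindent\emph{Previous work on approximate realisation}

In the worst case, the ratio of the longest edge to the shortest non-edge can be made polylogarithmic in polynomial time \cite{PP}, and it is NP-hard to make it less than $\sqrt{3/2}-\eps$ \cite{KMW}. D\'iaz, McDiarmid and Mitsche \cite{DMM} turned to random instances. For $n^{3/14}\ll r\ll\sqrt n$ they find each hidden point, up to symmetries, with error about $r$. Dani, D\'iaz, Hayes and Moore \cite{DDHM} obtain error $O(\sqrt n\,r^{-4/3}+\sqrt{\log n})$ when $r=n^a$ with $0<a<1/2$. Neither algorithm produces a realisation, and both need the average degree to grow as a power of $n$. The question of handling sparser graphs is raised in \cite{DMM}.

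\subsection{Main results}
We solve the exact problem at bounded average degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $r_0$ with the following property. For each fixed $r\ge r_0$ there is a deterministic polynomial time algorithm which, given the adjacency matrix of $G\in\RG$, outputs a realisation of $G$ with probability $1-O(1/n)$. The coordinates and the threshold distance are integers with $O(\log n)$ bits.
\end{theorem}

\begin{proposition}\label{prop:sub}
The same conclusion holds for each fixed $r<r_c$.
\end{proposition}

The algorithms check their output, so they may fail but they never give a wrong answer. The exponent in the running time depends on $r$, and $r_0$ is very large. We do not know what happens for $r_c\le r<r_0$.

For constant $r$, local irregularities cannot be excluded by a union bound. Whp every fixed connected unit disk graph occurs as a component, and some distances are within about $1/n$ of the threshold. Above $r_c$ there are also islands, with of order $\log^2n$ vertices, which are cut off from the giant component \cite[Chapter 10]{Pen}. These are too large for exhaustive search.

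\medskip\noindent\emph{Outline sketch of the proof of Theorem~\ref{thm:main}}

Rescale so that the threshold is $1$ and the density is $\lambda=r^2$. In most places the graph determines short distances to within about $1/\lambda$. Two nearby realisations can therefore be averaged with a second order error of about $1/\lambda^2$, while in most places the true points can be adjusted so that every constraint has more slack than this. So local realisations can be glued together, provided that they all follow one approximate embedding, which we call a \emph{frame}. The frame must have local strain well below $1/\lambda$. We build it from the largest scale downwards, using the isotropy of first passage percolation.

These steps fail at a positive density of defects, of all sizes up to a power of $\log n$. We deform the true embedding to follow the frame while remaining rigid on each defect. This shows that small defects can be handled by exhaustive search in windows of side $O((\log n)^{1/3})$. Large clusters of defects are so unlikely that $O(\log n)$ bits of advice repair all those in a region of polylogarithmic size. We try all such advice in each region separately.

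\subsection{Further related work}
Erickson, van der Hoog and Miltzow \cite{EHM} show that randomly perturbed instances of recognition problems have realisations of logarithmic precision; they do not show how to find them. Latent distances are estimated in \cite{ACPV,HJM}, and graph distances in the giant component are compared with geometric distances in \cite{DGM}.

Several of our tools are borrowed. Common neighbours and deep vertices are used as in \cite{DDHM}. The middle of the proof of Lemma~\ref{lem:rigid} is an approximate infinitesimal form of the Beckman--Quarles theorem \cite{BQ}, and uses an argument of Whitney \cite{Whi}. Lemma~\ref{lem:fpp} follows Talagrand \cite{Tal} and Howard and Newman \cite{HN}. Passing information between scales is in the spirit of \cite{AMMSS}, and the clustering of sparse defects is in the spirit of G\'acs \cite{Gac}.

\subsection{Organisation of the paper}
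Section~\ref{sec:pre} collects preliminaries and proves Proposition~\ref{prop:sub}. In Section~\ref{sec:dist} we estimate distances at every scale, and in Section~\ref{sec:glue} we glue local realisations. Section~\ref{sec:proof} constructs the frame and proves Theorem~\ref{thm:main}. Section~\ref{sec:conc} lists some open questions.

\section{Preliminaries}\label{sec:pre}

Divide all lengths by $r$. The threshold is now $1$, and the square $S$ has side $\ell=\sqrt n/r$. We take a Poisson process of intensity $\lambda=r^2$ in the plane, and form $G$ from its points in $S$. Our global events fail with probability $O(n^{-2})$, so we may condition on there being exactly $n$ points, at the cost of a factor $O(\sqrt n)$. In the analysis we identify a vertex with its hidden position. Graph distance is $d_G$, and diameters are Euclidean.

The constants $C$, $c$ and those in $O(\cdot)$ are absolute, except that $K$ may depend on $\lambda$; all may change from line to line. We take $\lambda$ large, and then $n$ large. Real quantities are computed to within $n^{-10}$. Put $h=\lambda^{1/100}$ and
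\[
\tau=\frac h\lambda,\quad \alpha=\sqrt\tau,\quad L=h^{10},\quad M=h^{1/10},\quad
\omega=\frac{h^7}\lambda,\quad \sigma=h\omega^2,\quad \gamma=\frac1{h\lambda}.
\]
The relations to keep in mind are $\omega^2\ll\sigma\ll\gamma$ and $\omega/L=\gamma/h^2$.

The \emph{margin} of a pair $uv$ in an embedding $y$ is $1-|y_u-y_v|^2$ if $uv$ is an edge, and $|y_u-y_v|^2-1$ otherwise. An embedding with all margins positive is a realisation. The \emph{gap} of $uv$ is its margin in the true embedding. The points having gap at most $t$ with a given point cover area at most $2\pi t$.

\begin{fact}\label{fact:tools}
\begin{enumerate}
\item (Trilateration.) Suppose that a finite set has diameter at most $s$ and contains a triangle of area at least $cs^2$. Given its pairwise distances to within $\eta s$, with $\eta$ small, we can compute an embedding within $O(\eta s)$ of an isometric copy.
\item (McShane \cite{McS}.) A real $\eta$-Lipschitz function on a subset of a pseudometric space has an $\eta$-Lipschitz extension to the whole space.
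\item (Talagrand \cite{Tal}.) Let $A,B$ be events in a product space. Suppose that each $x\in A$ has a set of at most $N$ coordinates, in at least $k$ of which it differs from every $x'\in B$. Then $\mathbb P(A)\mathbb P(B)\le e^{-k^2/4N}$.
\end{enumerate}
\end{fact}

For (1), choose the triple with the largest estimated area, place it, and solve two linear equations for each other point.

\subsection{Blocks}
Divide $S$ into equal square \emph{blocks} with side between $3$ and $4$. Two blocks are adjacent if they touch. A block is \emph{open} if each of its $100^2$ equal subsquares contains a vertex, and is \emph{closed} otherwise. For large $\lambda$ the closed blocks form a very subcritical percolation. The following is a standard consequence of the Peierls argument; see \cite{AP} and \cite[Chapters 9 and 10]{Pen}. It also holds with the plane in place of $S$.

\begin{fact}\label{fact:perc}
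Let $1\le q\le s$ and fix a disc of radius $s$. Call a vertex large if its component has diameter at least $Cq$. The following hold with probability at least $1-Cs^2e^{-cq}$. Any two large vertices of the disc satisfy $d_G(u,v)\le C(|u-v|+q)$. For $Cq\le a\le\min(s,\ell)$, each point of $S$ in the disc has within distance $a$ at least $ca^2$ open blocks whose vertices are large.
\end{fact}

In particular, with probability $1-O(n^{-2})$ only one component has diameter greater than $C\log n$. We call it the giant.

For a set $Z$ of blocks, let $Z^+$ consist of $Z$ and all adjacent blocks. Let $Z'$ consist of $Z$ and all clusters of closed blocks which meet or touch $Z$, and put $\bar Z=(Z')^+$. We shall use:
\begin{equation}\label{eq:closure}
\parbox{0.84\textwidth}{if two vertices in one component of $Z'$ are joined by a path in $G$, then they are joined by a path inside $\bar Z$.}
\end{equation}
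Indeed, consider an excursion of the path from that component of $Z'$. It stays in one component of the complement. The blocks of the latter which touch the former are open, and they form a connected set \cite{Tim}. So the excursion can be rerouted through them.

Call $Z$ \emph{simple} if it lies in a square of side $(\log n)^{50}$ and has at most $(\log n)^{0.999}$ components. Let $g_v$ be the minimum of $1$ and the gaps of all pairs containing $v$, and put $b_v=1+\log(1/g_v)$.

\begin{lemma}\label{lem:bits}
For any fixed $\lambda$, with probability $1-O(n^{-2})$ every simple set $Z$ satisfies $\sum_{v\in Z^+}b_v\le K(|Z|+\log n)$. If $\lambda$ is large then also $|Z'|\le2|Z|+K\log n$.
\end{lemma}

\begin{proof}
There are at most $n^2C^N$ simple sets of size $N$. Fix one, and join each vertex $v$ of $Z^+$ with $g_v<1$ to its partner of smallest gap. These pairs form a forest, in which each pair is chosen at most twice.

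The function $|1-|x|^2|^{-1/2}$ is integrable on the disc $|x|^2\le2$. So by the Mecke formula and Cayley's formula, if $a=a(\lambda)>0$ is small then
\[
\mathbb E\sum_F\prod_{e\in F}a\cdot\mathrm{gap}(e)^{-1/2}\le e^{KN}.
\]
Here the sum is over forests of pairs with gap at most $1$, on the vertices of $Z^{++}$. The number of these vertices is Poisson with mean at most $KN$. Markov's inequality and a union bound give the first claim.

For large $\lambda$, a union bound shows that each connected set of at least $K\log n$ blocks is less than half closed, and that the same holds for simple sets, even with the square doubled in size. So closed clusters have at most $K\log n$ blocks, and the second claim follows on applying this to $Z'$.
\end{proof}

Suppose that an embedding has edges of length at most $1$, and that we round each vertex $v$ to a dyadic grid of mesh about $g_v/K$. Given the position of a neighbour, the position of $v$ is then described by $Kb_v$ bits. So along a spanning tree, a connected graph is described by $K\sum b_v$ bits together with the position of the root. For the true embedding, this rounding keeps all margins positive.

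\begin{proof}[Proof of Proposition~\ref{prop:sub}]
For $r<r_c$ the size of a component has an exponential tail \cite[Chapter 10]{Pen}. So with probability $1-O(n^{-2})$ each component lies in a connected set of at most $K\log n$ blocks. By Lemma~\ref{lem:bits} it has a realisation described by $K\log n$ bits. We try all descriptions, place the components far apart, and rescale.
\end{proof}

\subsection{Sparse families of discs}
For a family $\cF$ of discs, let $\rho(\cF)$ be the sum of the radii. Let $t(\cF)$ be the least $\ell_1$-length of a closed polygon through the centres, which we call a \emph{tour}. A family $\cD$ is \emph{$(\eta,D)$-sparse} if
\[
\rho(\cF)\le\eta\,t(\cF)+D\qquad\text{for every }\cF\subseteq\cD .
\]
Under unions the parameters add. Call $\cF$ \emph{dense} if $t(\cF)\le100\rho(\cF)$. Two examples will be used.
\begin{itemize}
\item If a family has connected union, then its maximal discs form a dense family. For their boundary circles, with one radius each, form a connected set.
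\item Let $d^*$ be the pseudometric in which travel inside the discs is free. If $d^*(x,x')<|x-x'|/2$, then the discs on a shortest route form a dense family $\cF$. Moreover $|x-x'|\le4\rho(\cF)$, and $x$ is within $4\rho(\cF)$ of a centre.
\end{itemize}

\begin{lemma}\label{lem:cluster}
Let $A\ge1$, and let $\cD$ be $(\eta,D)$-sparse with $\eta\le1/200$. There is a $(CA\eta,CAD)$-sparse family $\cD'$ such that, for each dense $\cF\subseteq\cD$, one disc of $\cD'$ contains all points within $A\rho(\cF)$ of a centre of $\cF$.
\end{lemma}

\begin{proof}
Choose disjoint dense subfamilies greedily, in decreasing order of $\rho$. Replace each chosen $\cF$ by a disc of radius $(A+100)\rho(\cF)$ about one of its centres. Every dense subfamily shares a disc with a chosen one whose $\rho$ is at least as large, and this gives the covering property.

Now take some of the new discs, with tour length $t$, and let $\rho$ be the total radius of the old discs which they replace. These old discs have tour length at most $t+100\rho$. So $\rho\le\eta(t+100\rho)+D$, and thus $\rho\le2(\eta t+D)$.
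\end{proof}

\section{Estimating Euclidean distances}\label{sec:dist}

\subsection{Short distances}
Let $\kappa>0$ be a small absolute constant, fixed in the proof of Lemma~\ref{lem:rigid}, and let $m=205$. The process is \emph{typical} in a disc $B$ if the following hold. We also use this definition with the plane in place of $S$.
\begin{itemize}
\item[(T1)] Each point of $B\cap S$ is within $\alpha$ of a vertex.
\item[(T2)] For vertices $u,v\in B$, possibly equal, the number of vertices within distance $1$ of both differs by at most $\lambda\alpha$ from $\lambda$ times the area of the corresponding part of $S$.
\item[(T3)] Let $v\in B$ be a vertex and $\theta$ a unit vector. If the disc of radius $\kappa$ about $v+\theta$ lies in $S$, then it contains a neighbour and a non-neighbour of $v$, each with gap at most $\tau$.
\item[(T4)] Let $u,v\in B$ be vertices at distance at least $1$ from $\partial S$, with $\big||u-v|-1\big|\le2\alpha$. Prescribe $m$ types, each `edge' or `non-edge'. Then there are vertices $u=u_0,u_1,\dots,u_m=v$, alternately within $\kappa$ of $u$ and of $v$, such that the pairs $u_{j-1}u_j$ have gap at most $\tau$ and the prescribed types.
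\end{itemize}

\begin{lemma}\label{lem:typical}
In a given disc of radius at most $\lambda^{13}$, the process is typical with probability at least $1-\lambda^Ce^{-c\sqrt h}$.
\end{lemma}

\begin{proof}
Since $\lambda\alpha^2=\lambda\tau=h$, conditions (T1)--(T3) follow from Chernoff bounds and a union bound.

For (T4), condition on $u$ and $v$. Let $\theta$ be the unit vector from $u$ towards $v$, and let $\theta',\theta''$ be its rotations by $\pm\kappa/10$. From $c_0=u$ take the steps $\theta,-\theta',\theta'',-\theta,\theta',-\theta''$ thirty-four times, and then the step $\theta$. This gives points $c_0,\dots,c_m$, alternately within $\kappa/5$ of $u$ and of $u+\theta$. The lines of consecutive steps make an angle of at least $\kappa/10$. Let $B_j$ be the disc of radius $\beta_j$ about $c_j$, where $\kappa\gg\beta_1\gg\dots\gg\beta_m$ are constants.

Split the other points at random into $m-1$ independent Poisson processes. Let $R_0=\{u\}$. Let $R_j$ consist of the points of the $j$th process in $B_j$ which form, with some point of $R_{j-1}$, a pair of the $j$th type with gap at most $\tau$. Put $\rho_j=\max(h^{-j/2},\tau/10)$. We claim that, for $1\le j<m$,
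\begin{center}
every unit circle centred in $B_{j+1}$ passes within $\rho_j$ of a point of $R_j$.
\end{center}

Let $\Gamma$ be such a circle. If $j=1$, then the unit circle about $u$ crosses $\Gamma$ well inside $B_1$. If $j>1$, take $c/\rho_{j-1}$ points on $\Gamma$, well inside $B_j$ and spaced by a large multiple of $\rho_{j-1}$. By induction, each is within $\rho_{j-1}$ of a unit circle centred in $R_{j-1}$. In both cases we get $c/\rho_{j-1}$ well separated crossings, each at an angle of at least $\kappa/20$.

Near each crossing, the admissible positions within $\rho_j/2$ of $\Gamma$ cover area at least $c\tau\rho_j$, and these regions are disjoint. The $j$th process misses them all with probability at most $\exp(-c\lambda\tau\rho_j/\rho_{j-1})\le e^{-c\sqrt h}$. A union bound over a $\rho_j/2$-net of centres proves the claim.

Finally $\rho_{m-1}=\tau/10$. Apply the claim to the circle centred at $v\pm\tau\theta/4$, with the sign chosen according to the last type.
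\end{proof}

Call a vertex \emph{full} if its closed neighbourhood has at least $(\pi-\alpha)\lambda$ members. Let $a(t)$ be the area common to two unit discs with centres $t$ apart. An embedding $y$ of the ball of graph radius $100$ about $u$ is \emph{plausible} if it realises the induced subgraph and satisfies the following condition. For any two adjacent full vertices $v,v'$ of the ball, the size of the intersection of their closed neighbourhoods is within $3\lambda\alpha$ of $\lambda a(|y_v-y_{v'}|)$.

\begin{lemma}\label{lem:rigid}
Suppose that the process is typical within distance $110$ of $u$. Then the true embedding is plausible. Moreover every plausible $y$ satisfies $|y_u-y_v|=|u-v|+O(\tau)$ for each neighbour $v$ of $u$.
\end{lemma}

\begin{proof}
By (T2), at most area $2\alpha$ of the unit disc about a full vertex lies outside $S$. This gives the first claim. Now let $y$ be plausible, and put $w_v=y_v-v$.

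\emph{Extension.} Let $Q\subseteq S$ be an axis-parallel rectangle near $u$ with sides at least $2$. Suppose that $|w|\le\eta$ on the vertices of $Q$, where $\tau\le\eta\le1$. We show that $|w_v|\le C\eta$ for each vertex $v$ within sup-distance $1/2$ of $Q$.

After changing signs of coordinates so that they point towards the centre of $Q$, the vectors $\theta_1=(\frac35,\frac45)$, $\theta_2=(\frac1{\sqrt2},\frac1{\sqrt2})$ and $\theta_3=(\frac45,\frac35)$ all satisfy the hypothesis of (T3), with discs inside $Q$. Compare $y_v$ with the neighbour and the non-neighbour given by (T3). This yields
\[
\big||w_v|^2-2\langle w_v,\theta_i\rangle\big|\le C\eta+2\kappa|w_v|\qquad(i=1,2,3).
\]
The vectors $\theta_1-\theta_2$ and $\theta_2-\theta_3$ are linearly independent. Subtracting, we get $|w_v|\le C\eta+C\kappa|w_v|$, which suffices.

\emph{Linearisation.} Now let $Q$ be a square of side $20$, within distance $2$ of $u$ and at distance at least $1$ from $\partial S$. Its vertices are full, and $|a'|\ge\sqrt3$ on $[0,1]$. So $y$ changes the lengths of edges in $Q$ by $O(\alpha)$. Trilateration on overlapping discs of diameter $1$ shows that $y$ is within $O(\alpha)$ of an isometry on $Q$. Compose $y$ with an isometry so as to minimise $\Delta=\max_{v\in Q}|w_v|$. Then $\Delta^2=O(\tau)$.

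Hence, for a pair $vv'$ in $Q$ with gap at most $\tau$, the quantity $\langle w_{v'}-w_v,v'-v\rangle$ is at most $C\tau$ if the pair is an edge, and at least $-C\tau$ otherwise. Apply (T4) with forward steps edges and backward steps non-edges, and then with the types exchanged, and sum along the two sequences. We find
\[
|\langle w_{v'}-w_v,v'-v\rangle|\le\eta:=C(\tau+\kappa\Delta)
\]
whenever $v,v'$ are at distance at least $1$ from $\partial Q$ and $\big||v-v'|-1\big|\le2\alpha$. The constant here does not depend on $\kappa$.

\emph{Rigidity.} Let $W(x)$ be the value of $w$ at the vertex nearest to $x$, and write $\partial_aW(x)=W(x+a)-W(x)$. On the concentric square of side $16$ we have $\langle\partial_\theta W,\theta\rangle=O(\eta)$ for all unit vectors $\theta$. So $\partial_\theta\partial_{\theta'}W$ has inner product $O(\eta)$ with both $\theta$ and $\theta'$. It is therefore $O(\eta)$ when their lines make an angle of at least $\pi/6$.

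A vector of length at most $1/10$ is a sum of two unit vectors nearly perpendicular to it. So $\partial_a\partial_bW=O(\eta)$ for short $a,b$ whose lines make an angle of at least $\pi/4$. Every $b$ is a sum of two vectors, no longer than $b$ times a constant, which make such an angle with $a$. Thus $\partial_a\partial_bW=O(\eta)$ on the concentric square $Q'$ of side $10$ for all short $a,b$, and by summation for all $a,b$.

A bounded function $f$ on $[0,1]$ with second differences at most $\eta$ is within $\eta$ of its linear interpolant. To see this, subtract the interpolant, and use $f(0)-2f(x)+f(2x)$, or its mirror image, at a point where $|f|$ is nearly maximal. Applying this in both coordinate directions shows that $W$ is within $O(\eta)$ of a bilinear function on $Q'$. The bound on mixed differences lets us drop the cross term. Finally, the bound on $\langle\partial_\theta W,\theta\rangle$ lets us take the linear part to be antisymmetric.

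This linear part has norm $O(\Delta+\eta)$, whose square is $O(\tau)$. So $y$ is within $O(\eta)$ of an isometry on $Q'$. Ten extension steps give the same on $Q$. Thus $\Delta\le C(\tau+\kappa\Delta)$, and choosing $\kappa$ small gives $\Delta=O(\tau)$. A few more extension steps reach $u$ and its neighbours.
\end{proof}

By (T2), only finitely many rooted graphs of radius $101$ arise from typical configurations. For each we fix a plausible embedding, if there is one, and build this finite table into the algorithm. Averaging over the two ends of an edge $e$ gives an estimate $\hat d(e)$. It depends only on the isomorphism type of the neighbourhood of $e$, and it is within $\delta=C\tau$ of the length $|e|$ wherever the process is typical.

\subsection{Averaging along paths}
Adding the estimates $\hat d$ along a path gives relative error of order $\delta$, which is too large for us. However, by isotropy the systematic part of this error is merely a change of scale.

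\begin{lemma}\label{lem:fpp}
Let $s,t\ge1$ and $b>0$. Give each edge $e$ of the graph in the whole plane a weight in $[|e|,|e|+b]$, which is an isometry invariant function of the points within distance $110$ of $e$. Allow also straight jumps, a jump of length $a$ costing $a+b(1+a)$. Let $T(x,x')$ be the least cost of travel from $x$ to $x'$. Then there is a number $\mu$ such that, with probability at least $1-C(s+s/b)^4e^{-t}$, all $x,x'$ in a given disc of radius $s$ satisfy
\[
\big|T(x,x')-\mu|x-x'|\big|\le Cb\sqrt{(1+b)st}.
\]
\end{lemma}

\begin{proof}
Cost is at least Euclidean length. So for $|x-x'|\le10s$, an optimal route comes within distance $120$ of at most $C(1+b)s$ unit cells. If the configuration changes in $k$ of these cells, we can jump past each of them at a total extra cost of $O(bk)$.

By Fact~\ref{fact:tools}(3), except with probability $Ce^{-t}$, $T(x,x')$ is within $\eta=Cb\sqrt{(1+b)st}$ of its median. By isotropy this median is a function $f(|x-x'|)$. Moving an endpoint by $\min(b,1)$ changes $T$ by $O(b)$. So, by a union bound over a net, we may assume that the estimate holds for all pairs in the concentric disc of radius $5s$.

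Let $a+a'\le2s$. The triangle inequality gives $f(a+a')\le f(a)+f(a')+O(\eta)$. For the reverse inequality, take an optimal route between two points at distance $a+a'$. Cut it at its first point at distance $a$ from the start, and at its last point at distance $a'$ from the end. Each cut costs $O(b)$. Hence $f(a+a')=f(a)+f(a')+O(\eta)$.

Put $\mu=f(2s)/2s$ and $f_0(a)=f(a)-\mu a$. For $a\le s$ we have $2f_0(a)=f_0(2a)+O(\eta)$, and for $a>s$ we have $f_0(a)=-f_0(2s-a)+O(\eta)$. Taking suprema gives $f_0=O(\eta)$.
\end{proof}

\subsection{Charts at all scales}
For $j\ge0$ let $s_j=LM^j$, and put
\[
\eps_j=\frac{Ch^{25/4}}{\lambda L}\quad\text{if }s_j<\lambda^{12},\qquad
\eps_j=s_j^{-1/6}\quad\text{otherwise}.
\]
There are at most $12000$ levels of the first kind. At such a level every vertex is called \emph{$j$-large}. At the other levels, a vertex is $j$-large if its component has diameter at least $s_j^{1/2}$.

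Fix a maximal independent set of $G$. Call a vertex \emph{$j$-fat} if the ball of graph radius $s_j/100$ about it contains at least $cs_j^2$ members of this set. The \emph{landmarks} of level $j$ form a maximal set $N_j$ of $j$-fat vertices with pairwise graph distances greater than $s_j/50$. Their balls are disjoint, so for every configuration
\begin{equation}\label{eq:pack}
\text{a disc of radius }a\ge s_j\text{ contains }O(a^2/s_j^2)\text{ members of }N_j.
\end{equation}
Landmarks of levels $j-1$ and $j$ are $j$-large.

The \emph{sites} of level $j$ form a square grid in $S$ with spacing about $s_j$. A \emph{cluster of gap $t$} is a component of the graph formed by the pairs with gap at most $t$. In the next result $R$ is a large absolute constant.

\begin{proposition}\label{prop:charts}
We can compute, for each level $j$ and vertex $a$, an embedding $\psi_a$ of the ball of graph radius $Rs_j$ about $a$, called a chart. Each site $x$ of level $j$ can be declared good or bad, according to the points within distance $O(s_j)$, so that the following hold.
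\begin{enumerate}
\item Let $x$ be good, and let $a$ be a $j$-large vertex within $5Rs_j$ of $x$. Then $\psi_a$ is within $O(\eps_js_j)$ of an isometry, and its domain contains every $j$-large vertex within $2s_j$ of $a$. Each point of $S$ within $5Rs_j$ of $x$ is within $s_j/10$ of a landmark of level $j$.
\item Let $x$ be good and of level $0$. Then each cluster of gap $\gamma$ which comes within $2L$ of $x$ has at most $200$ vertices. No vertex within $2L$ of $x$ lies in two pairs with gap at most $100\sigma$.
\item A site of level $j$ is bad with probability at most $p_j$, where $p_j=\lambda^{-1/3}$ if $s_j<\lambda^{12}$, and $p_j=\exp(-s_j^{1/20})$ otherwise.
\end{enumerate}
The algorithm uses two constants $\mu_0,\mu\in[1,C]$, which it needs only to within $1/n$.
\end{proposition}

\begin{proof}
For the charts it suffices, by trilateration, to estimate the relevant distances to within $O(\eps_js_j)$. The assertions about domains and landmarks follow from (T1) if $s_j<\lambda^{12}$, and otherwise from Fact~\ref{fact:perc} with $q=s_j^{1/10}$.

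\emph{Level $0$.} Require the process to be typical within distance $CL$ of $x$, both in $S$ and in the plane. Apply Lemma~\ref{lem:fpp} with $s=CL$, $t=\sqrt h$, $b=C\delta$ and the weights $\hat d(e)+\delta$, truncated to lie in $[|e|,|e|+b]$. Require its conclusion also. It gives a constant $\mu_0$ and an error $O(\delta\sqrt L\,h^{1/4})=O(\eps_0L)$.

By typicality the truncation has no effect. By (T1), a jump between two vertices can be replaced at no extra cost by edges of length about $1/2$, or by a single edge, since $\alpha^2=\tau$. So between vertices, $T$ is the weighted graph distance.

Call a vertex \emph{deep} if all vertices within graph distance $300$ of it are full. Deep vertices are at distance at least $200$ from $\partial S$, and all vertices at distance at least $302$ from $\partial S$ are deep. An optimal path between two deep vertices stays within $O(L\sqrt\delta)<1$ of the straight segment, both in $S$ and in the plane. So $T$ can be computed from $G$ for these pairs.

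We embed the deep vertices by trilateration, using $T/\mu_0$. We then add the others in $O(1)$ rounds. In each round we use $\hat d$ to place every vertex which has three placed neighbours spanning a triangle of area at least $c$. The error remains $O(\eps_0L)$.

For (2), count trees. The expected number of trees of $200$ pairs with gap at most $\gamma$ near $x$ is $O(\lambda L^2(\lambda\gamma)^{200})=O(h^{-80})$. The expected number of paths of two pairs with gap at most $100\sigma$ is $O(\lambda L^2(\lambda\sigma)^2)=O(\lambda^{-1/2})$.

\emph{Other levels with $s_j<\lambda^{12}$.} Require the level $0$ estimates, but not (2), throughout a disc of radius $Cs_j$. By Lemmas~\ref{lem:typical} and \ref{lem:fpp} this fails with probability at most $\lambda^Ce^{-c\sqrt h}$. Use shortest paths in which each pair at graph distance at most $10L$ is a step, weighted by its level $0$ estimate plus $C\eps_0L$. No step has weight below its true length. Subdividing a segment into steps of length about $L$ shows that the error is $O(\eps_0s_j)$.

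\emph{Levels with $s=s_j\ge\lambda^{12}$.} Use $d_G/\mu$. First work in the plane. Apply Lemma~\ref{lem:fpp} with all weights $1$, $t=q=s^{1/10}$ and $b=Cq$. On the event in Fact~\ref{fact:perc}, a sequence of jumps between two large vertices, possibly via small components, can be replaced by a path at no extra cost. So $T=d_G$ for large vertices, and
\[
d_G(u,v)=\mu(s)|u-v|+O(s^{0.7})
\]
except with probability $s^Ce^{-cs^{0.1}}$. Comparing the scales $s$ and $s'\in[s,2s]$ shows that $\mu(s)=\mu+O(s^{-0.3})$ for a constant $\mu$.

Restricting to $S$ can only increase graph distances. For an upper bound in $S$, move the segment $uv$ inwards by $Cs^{0.8}$ and cut it into pieces of length about $s^{0.8}$. Apply the result for the plane to each piece, and Fact~\ref{fact:perc} at the two ends. The total error is $O(s^{0.8})$, except with probability $s^Ce^{-cs^{0.08}}$.

We declare $x$ good if these estimates for graph distances, and the conclusions of Fact~\ref{fact:perc}, hold within distance $Cs$ of $x$. This is a local event.
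\end{proof}

\section{Gluing local realisations}\label{sec:glue}

This section is deterministic. Let $H$ be a component of $G$. A \emph{frame} is an embedding $z$ of $H$, together with a set of \emph{pinned} vertices. Put $D=(\log n)^{1/3}$, and divide the plane into square \emph{tiles} of side $10^5D$. For a tile $Q$, let $3Q$ be the concentric square with three times the side, and let $V_Q=\{v:z_v\in3Q\}$.

A \emph{patch} for $Q$ consists of an embedding $y$ of $V_Q$ and a $(10^{-4},D)$-sparse family of discs meeting $3Q$, with integer centres and integer radii at least $L$. Let $\dep(x)$ be the distance from $x$ to the complement of the union of these discs. Call a pair of vertices \emph{ordinary} if they are not both pinned, and neither has its $z$-position in a disc. We require the following.
\begin{itemize}
\item[(P1)] All margins of $y$ are positive. If $z_v\in Q$, then all neighbours of $v$ lie in $V_Q$.
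\item[(P2)] $|y_v-z_v|\le\omega+\dep(z_v)/2$ for each $v$, and $y_v=z_v$ if $v$ is pinned.
\item[(P3)] Ordinary pairs have margin at least $\sigma$. Those with margin at most $\gamma/2$ form a graph whose components have at most $200$ vertices.
\end{itemize}
There are $O(D^2)$ possible centres, so sparseness can be checked in time $e^{O(D^2\log D)}=n^{o(1)}$.

\begin{proposition}\label{prop:glue}
Given a frame and a patch for every tile, we can compute a realisation of $H$ in polynomial time. Each margin is at least $\sigma/2$, or is a margin of one of the patches.
\end{proposition}

\begin{proof}
Let $\Omega_0$ be the union of the discs of all the patches. From now on, $\dep$ and `ordinary' refer to $\Omega_0$. Let $\Omega$ be the $3L$-neighbourhood of $\Omega_0$.

Each component of $\Omega$ has diameter at most $1000D$. Otherwise there is a chain of enlarged discs, with diameter between $1000D$ and $2000D$, coming from at most $25$ patches. Its original radii sum to some $\rho$, and it has a tour of length at most $23\rho$. Sparseness gives $\rho\le25(23\cdot10^{-4}\rho+D)$, so $\rho\le27D$. But the diameter is at most $8\rho$, a contradiction.

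Start with $y=z$, and treat the tiles one at a time. We maintain (P2). We also maintain positive margins for all \emph{treated} pairs, namely those with an endpoint whose $z$-position is in a treated tile. By (P2), vertices whose $z$-positions are more than $2000D$ apart stay far apart, and by (P1) they are not adjacent. We ignore such pairs.

Let $y'$ be the patch for the next tile $Q$. Let $I$ consist of the $2000D$-neighbourhood of $Q$ and all components of $\Omega$ which meet it. Let $f(0)=1$, let $f=0$ on $[L,\infty)$, and let $\log(f+\lambda^{-2})$ be linear on $[0,L]$. For $v\in V_Q$ let $t_v$ be the least value of $\dist(z_{v'},I)$ over the component of $v$ in the graph of (P3) for $y'$. Put $\phi_v=f(t_v)$, with $\phi_v=0$ outside $V_Q$, and define
\[
y^*_v=(1-\phi_v)y_v+\phi_vy'_v .
\]
This preserves (P2). Newly treated pairs have $\phi=1$ at both ends, and so take their margins from $y'$. Consider a pair $uv$ which was treated earlier. If both ends are pinned, then nothing changes.

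Suppose that $z_v\in\Omega_0$. If $u$ and $v$ are more than $2$ apart in both $y$ and $y^*$, then they are not adjacent, and their margin remains large. Otherwise, by (P2), the segment $z_uz_v$ lies within distance $3$ of $\Omega_0$. So it lies in one component of $\Omega$, at distance at least $2L$ from its boundary. That component is contained in $I$ or is disjoint from $I$. Hence $\phi_u=\phi_v\in\{0,1\}$, and the pair takes its margin from $y$ or from $y'$.

Finally let $uv$ be ordinary. We may assume that $|z_u-z_v|\le3$ and $u,v\in V_Q$. We have
\[
y^*_u-y^*_v=(1-\phi_u)(y_u-y_v)+\phi_u(y'_u-y'_v)+(\phi_u-\phi_v)(y'_v-y_v),
\]
and $|y'-y|\le2\omega$ at both ends. So the margins $m,m',m^*$ in $y,y',y^*$ satisfy
\[
m^*\ge(1-\phi_u)m+\phi_um'-C\omega^2-C\omega|\phi_u-\phi_v| .
\]
If $m'\le\gamma/2$ then $\phi_u=\phi_v$. If $m'>\gamma/2$, we use $|t_u-t_v|=O(1)$ to get
\[
C\omega|\phi_u-\phi_v|\le\frac{C\omega\log\lambda}L(\phi_u+\lambda^{-2})\le\frac\gamma h(\phi_u+\lambda^{-2}).
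\]
The first term on the right is absorbed by $\phi_um'$, and the second is less than $\omega^2$. In both cases $m^*\ge\min(m,\sigma)-C\omega^2$. Each vertex moves at most nine times, and $\sigma=h\omega^2$. So ordinary treated pairs keep margin at least $\sigma/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to find a frame for which all the patches exist.

\subsection{The recursion}
The \emph{objects} of level $j\ge0$ are the landmarks in $N_j$. The objects of level $-1$ are all the vertices, and we put $s_{-1}=0$. We assign positions $p(a)$ to objects, working downwards. The \emph{error} of a placed object is $w(a)=p(a)-a$.

At the highest level with $s_j\le\ell$, we place the landmarks of the giant by trilateration from $d_G/\mu$. In the analysis we apply an isometry to the hidden points, so that these errors are $O(\ell^{5/6})$.

To pass from level $j$ to level $j-1$, put $s=s_j$. Consider each $a\in N_j$ such that all members of $N_j$ in its chart have been placed. Compose $\psi_a$ with the isometry which minimises its greatest distance from $p$ on these landmarks. For an object $u$ of level $j-1$, let
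\[
\chi_a(u)=\big(s-|\psi_a(u)-\psi_a(a)|\big)_+,\qquad
p(u)=\frac{\sum_a\chi_a(u)\psi_a(u)}{\sum_a\chi_a(u)},
\]
where $\chi_a=0$ outside the chart. We keep this value only if $|p(u)-p(a)|\le3s$ for some $a$ with $\chi_a(u)>0$, and we call one such $a$ the \emph{parent} of $u$. Otherwise $u$ is left unplaced.

\emph{Advice} is a list of objects with \emph{prescribed} positions. These override the computed values as each level is completed. Prescribed objects of level $-1$ are the pinned vertices. At the end, $z_v$ is the position of the placed vertex nearest to $v$ in graph distance. Each component is processed separately.

\begin{lemma}\label{lem:step}
Let $s=s_j$, and let $u,v$ be objects of level $j-1$ which are not prescribed, with $|u-v|\le s$. Suppose that their nearest sites of level $j$ are good. Suppose also that each member of $N_j$ within $2Rs$ of $u$ or $v$ is placed, with error within $\zeta\le cs$ of a fixed vector $w_0$. Then $u$ is placed, it is within $2s$ of its parent, and
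\[
|w(u)-w_0|\le C(\zeta+\eps_js),\qquad |w(u)-w(v)|\le C\big(\zeta|u-v|/s+\eps_js\big).
\]
\end{lemma}

\begin{proof}
Each chart containing $u$ or $v$ is within $O(\eps_js)$ of an isometry, and contains landmarks spanning a triangle of area at least $cs^2$. After alignment, this isometry is within $O(\zeta+\eps_js)$ of translation by $w_0$ on the chart. So its linear part is within $O(\zeta/s+\eps_j)$ of the identity, and both bounds hold for each chart separately.

By \eqref{eq:pack} there are $O(1)$ relevant charts. The weights sum to at least $s/2$, and the normalised weights at $u$ and $v$ differ by $O(|u-v|/s+\eps_j)$. The bounds follow.
\end{proof}

\subsection{Removing large clusters of defects}
The \emph{disc} of a bad site of level $i$ is centred on it and has radius $10s_i$. Let $\eta>0$ be a small absolute constant.

\begin{lemma}\label{lem:remove}
The following hold with probability $1-O(n^{-2})$. No site with $s_i\ge(\log n)^{21}$ is bad. Each dense family of discs of level $0$ has at most $K\log n$ members. Moreover we can remove disjoint groups of bad sites, each group of a single level, so that:
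\begin{enumerate}
\item the discs of the surviving bad sites form an $(\eta,\eta D)$-sparse family;
\item a group of $k$ sites of level $i$ has tour length at most $C2^iks_i$;
\item each square of side $(\log n)^{45}$ meets at most $(\log n)^{0.995}$ groups, and those of level $i$ contain at most $Ks_i^{-1/20}\log n$ sites in all.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:charts}(3). Put $\eta_i=2^{-i-1}\eta$. At level $i$, repeatedly remove any group violating $(\eta_i,\eta_iD)$-sparseness. This gives (1) and (2).

A removed group has $10ks_i>\eta_iD$. Since $M$ is large, $2^i\le(\log n)^{1/10}$ at the levels in question. So $ks_i^{1/20}\ge(\log n)^{1/100}$.

The number of sets of $k$ sites which contain a given site and satisfy (2) is at most $(C4^i)^k$. Any $k$ sites include $ck$ whose states are independent, so they are all bad with probability at most $p_i^{ck}$. For large $\lambda$ we have $C4^i\le p_i^{-c/4}$ and $\log(1/p_i)\ge s_i^{1/20}/K$. A union bound now gives the claim about dense families.

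For (3), consider the collections of groups of level $i$ which meet a given square and have $k$ sites in all. The group sizes can be chosen in $2^k$ ways. Choosing a site of each group in the square contributes a factor $(\log n)^{90}$ per group. By the lower bound on $ks_i^{1/20}$ for each group, these factors multiply to $p_i^{-o(k)}$. So such a collection of bad sites exists with probability at most $p_i^{ck/2}$. This bounds the number of sites. The number of groups is then at most $K(\log n)^{0.99}$ at each of $O(\log\log n)$ levels.
\end{proof}

From now on we assume the conclusions of Lemmas~\ref{lem:bits} and \ref{lem:remove}. Let $J$ be the first level with $s_J\ge(\log n)^{30}$. There are no bad sites at level $J$ or above, and we give no advice there.

Let $\zeta_j$ bound the difference between the errors of two members of $N_j$ at distance at most $5Rs_j$. Lemma~\ref{lem:step} gives
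\[
\zeta_j/s_j\le C\zeta_{j+1}/s_{j+1}+CM\eps_{j+1}.
\]
Since $M^{1/6}\ge2C$, we get $\zeta_J\le Ks_J^{5/6}$. Thus $w$ is $Ks_J^{-1/6}$-Lipschitz on $N_J$.

Let $d^*$ be the pseudometric in which all discs of level $0$, surviving or removed, are free. By Lemma~\ref{lem:remove}, $d^*$ is at least half the Euclidean distance between members of $N_J$. So by Fact~\ref{fact:tools}(2), $w|_{N_J}$ extends to a map $f_1:\R^2\to\R^2$ which is $Ks_J^{-1/6}$-Lipschitz for $d^*$. In particular $f_1$ is constant on each disc of level $0$.

We now define the \emph{true advice}. For $-1\le j<J$ it prescribes every object of level $j$ which is within $10s_{j+1}$ of a removed site of level at most $j+1$. A prescribed landmark $a$ gets position $a+f_1(a)$, rounded to within $\tau$. The positions of the pinned vertices will be chosen in Lemma~\ref{lem:patch}; they do not affect the computed position of any other object.

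Put $e(a)=w(a)-f_1(a)$. Call an object of level $j$ \emph{clear} if its distance from each surviving bad site of level $i>j$ exceeds $10s_i-4Rs_j$. Call it \emph{sound} if it is a prescribed landmark, or if it is clear and not pinned. An unpinned vertex outside all surviving discs is sound. Put $\eps=h^{27/4}/(\lambda L)$.

\begin{lemma}\label{lem:lip}
Every sound object of level at most $J$ is placed. If $a,b$ are sound objects of levels $i,j\le J$, then
\[
|e(a)-e(b)|\le\eps\,(|a-b|+s_i+s_j+L).
\]
This also holds if $b$ is any point of a removed disc of level $0$, with $e(b)$ and $s_j$ replaced by $0$.
\end{lemma}

\begin{proof}
We work downwards from level $J$, where $e=0$. Let $\zeta_j$ now bound the difference in $e$ between sound members of $N_j$ at distance at most $5Rs_j$.

Let $u$ be a clear object of level $j$ which is not prescribed. Its nearest site of level $j+1$ is neither surviving nor removed, so it is good. The landmarks of level $j+1$ within $2Rs_{j+1}$ of $u$ are clear. So Lemma~\ref{lem:step} applies. If $u$ is within $5Rs_j$ of a prescribed object, then all these landmarks are prescribed or have level $J$. They then have $|e|\le\tau$, and we use the first bound of that lemma. In all cases
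\[
\zeta_j/s_j\le C\zeta_{j+1}/s_{j+1}+CM\big(\eps_{j+1}+Ks_J^{-1/6}\big).
\]
The terms $Ks_J^{-1/6}$ contribute $o(1)$ in all, because $C^J\le s_J^{1/12}$. The terms $\eps_j$ decay geometrically, with ratio less than $1/2C$, from the level where $s_j\ge\lambda^{12}$. There they are at most $\lambda^{-2}$, and there are boundedly many lower levels. Hence $\zeta_j\le CM\eps_0s_j$ for all $j$. By Lemma~\ref{lem:step} again, $e$ changes by $O(M\eps_0s_{j+1})$ between $u$ and its parent.

Let $k$ be least with $s_k\ge|a-b|+s_i+s_j+L$. Follow the parents of $a$ and of $b$, stopping at a prescribed landmark or at level $J$. If neither chain stops before level $k$, then at that level the two ancestors are within $5Rs_k$ of each other. This gives $|e(a)-e(b)|=O(M\eps_0s_k)$.

If one chain stops earlier, then the other stops by level $k+1$, since its member at that level would be close enough to the same removed site to be prescribed. Then $e(a)$ and $e(b)$ are both $O(M\eps_0s_{k+1})$. The same argument applies when $b$ is in a removed disc of level $0$. Finally $CM^3\eps_0\le\eps$.
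\end{proof}

This proof did not use sparseness. So Lemma~\ref{lem:lip} remains true if we remove only some of the groups, or none.

\subsection{The patches exist}
Call a component \emph{tiny} if its diameter is at most $D$.

\begin{lemma}\label{lem:patch}
The positions of the pinned vertices can be chosen so that the following holds. For every component which is not tiny, the frame given by the true advice has a patch for every tile. Each patch is described by $K\log n$ bits.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cluster}, with $A=10$, to the surviving discs. Enlarge the radii of the resulting discs by $L$, and call this family $\cD_1$. Let $U$ be the set of vertices outside its union. Let $d_1$ be the pseudometric in which the surviving discs of level $0$ are free. Then $d_1(u,x)\ge|u-x|/2$ for all $u\in U$ and $x\in\R^2$.

\emph{The deformation.} Take a maximal $L$-separated set $U_0$ among the vertices of $U$ at distance at least $L$ from the removed discs of level $0$. Consider the function which equals $e$ on $U_0$ and $0$ on those discs. By Lemma~\ref{lem:lip} it is $C\eps$-Lipschitz for $d_1$. Extend it to a map $f_2$ on the plane with the same property, and put $F=f_1+f_2$.

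Then $F$ is $C\eps$-Lipschitz, and it is constant on every disc of level $0$. Each unpinned $v\in U$ is within $L$ of $U_0$ or of a removed disc of level $0$. So by Lemma~\ref{lem:lip},
\begin{equation}\label{eq:close}
|z_v-v-F(v)|\le C\eps L\le\omega/2 .
\end{equation}

\emph{The realisation.} Translate each cluster of gap $\gamma$ by the value of $F$ at one of its vertices. If a cluster has more than $200$ vertices, then each of them has a bad nearest site of level $0$, and so $F$ is constant on the cluster. Thus every vertex $v$ moves by $F(v)+O(\eps)$. Pairs with gap at most $\gamma$ keep their lengths. Since $\eps\le\gamma/h^2$, the other pairs keep at least $9/10$ of their margins.

Next, for each cluster of gap $100\sigma$ which consists of a single pair, move one end by $2\sigma$ along the pair so as to increase its margin. Finally round each $v$ to a dyadic grid of mesh about $\min(\sigma,g_v)/100$. Call the result $Y$.

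Every margin of $Y$ is at least half the corresponding gap. If the nearest site of level $0$ to $v$ is good, then by Proposition~\ref{prop:charts}(2) all pairs containing $v$ have margin at least $\sigma$. We prescribe the position $Y_v$ for each pinned vertex $v$.

\emph{Vertices outside $U$.} Let $v$ be unpinned and lie in a component $\Xi$ of the union of $\cD_1$. Let $\rho$ be the total radius of the maximal discs of $\Xi$. These form a dense family, so $\rho\le C\eta D$. We claim that
\begin{equation}\label{eq:far}
|z_v-Y_v|\le C\rho .
\end{equation}
Unplaced vertices lie in surviving discs. The component of $v$ is not tiny, so it contains a placed vertex, and the nearest one, $u$, lies in $\Xi$. If $u$ is pinned then \eqref{eq:far} is clear.

Otherwise, follow the parents of $u$ to the first sound object $a$, of level $j$ say. If $j\ge0$ then the previous object lies in a surviving disc of level at least $j$, and so $s_j=O(\rho)$. Both $|a-u|$ and $|p(a)-p(u)|$ are $O(s_j)$. There is a point of $U_0$, or of a removed disc of level $0$, within $O(\rho)$ of $\Xi$. Comparing $a$ with this point by Lemma~\ref{lem:lip} gives $|e(a)-f_2(a)|=O(\eps\rho)$. This proves \eqref{eq:far}.

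\emph{The patch.} Apply Lemma~\ref{lem:cluster} to $\cD_1$, with $A$ a large absolute constant. Move the centres of the resulting discs by the map $x\mapsto x+F(x)$, double their radii, and round to integers. This family is $(C\eta,C\eta D)$-sparse, and so is $(10^{-4},D)$-sparse for small $\eta$. For each $v$ as in \eqref{eq:far}, one of its discs contains $z_v$ at depth at least $2|z_v-Y_v|$.

For a tile $Q$, take the discs meeting $3Q$ and the restriction of $Y$ to $V_Q$. Then (P2) follows from \eqref{eq:close} and \eqref{eq:far}, and (P1) follows since $|z-Y|\le D$. An ordinary pair has an unpinned end in $U$, whose nearest site of level $0$ is good. This gives (P3).

The hidden positions of $V_Q$ lie in a square of side $O(D)$. So $G[V_Q]$ has $O(D^2)$ components, and $\sum_{v\in V_Q}b_v\le K\log n$ by Lemma~\ref{lem:bits}. We describe $Y$ along a spanning forest. The roots and the discs need a further $KD^2\log D+K\log n$ bits.
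\end{proof}

\subsection{The advice is short}

\begin{lemma}\label{lem:advice}
Fix a component $H$, and consider the groups which meet a given square of side $(\log n)^{42}$. Suppose that we are given a list of $(\log n)^{C}$ vertices which includes the vertices of $H$ prescribed because of these groups, and a point within $(\log n)^C$ of their prescribed positions. Then this part of the true advice is described by $K\log n$ bits.
\end{lemma}

\begin{proof}
First consider the $m_j$ prescribed landmarks of one level $j\ge0$. They lie within $10s_{j+1}$ of the tours of the groups of level at most $j+1$. By \eqref{eq:pack} and Lemma~\ref{lem:remove},
\[
m_j\le K(\log n)^{0.995}+K\sum_{i\le j+1}\frac{2^is_i^{19/20}\log n}{s_{j+1}}
\le K(\log n)^{0.995}+Ks_j^{-1/40}\log n .
\]
Let $Z$ consist of the blocks meeting these tours, or meeting segments which join the landmarks to them. This set is simple, and $|Z|\le Ks_j^2\log n$. By Lemma~\ref{lem:bits}, $\bar Z$ contains at most $Ks_j^2\log n$ vertices.

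By \eqref{eq:closure} and depth-first search, we can therefore arrange the landmarks in at most $(\log n)^{0.995}$ lists, so that the graph distances between consecutive entries sum to at most $Ks_j^2\log n$.

The first entry of a list, with its position, needs $K\log\log n$ bits. Now take an entry at graph distance $d$ from the previous one. There are $O(d^2)$ landmarks of level $j$ within that distance. So its identity and its relative position need $K\log(2+d)$ bits. By concavity of the logarithm, level $j$ needs at most
\[
K(\log n)^{0.995}\log\log n+Ks_j^{-1/40}(\log s_j)\log n
\]
bits. The sum over $j<J$ is at most $K\log n$.

For the pinned vertices, let $Z$ consist of the blocks meeting the removed discs of level $0$ or their tours. Then $|Z|\le K\log n$. By \eqref{eq:closure}, the pinned vertices of $H$ lie in at most $(\log n)^{0.995}$ connected subgraphs inside $\bar Z$. We describe each by a root and a breadth-first search, using two bits for each vertex when it is first seen. These say whether it belongs to the subgraph and whether it is pinned. We give the positions $Y_v$ along the search tree. By Lemma~\ref{lem:bits} all this needs $K\log n$ bits.
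\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
We try all values of $\mu_0$ and $\mu$ on a grid of mesh $1/n$, and keep an output only if it is a realisation. So we may assume that these constants are known. Given a frame, we search for a patch by trying all descriptions of length $K\log n$. This takes polynomial time.

A tiny component has a realisation described by $K\log n$ bits, by Lemma~\ref{lem:bits}, and we find it directly. Any other component except the giant has diameter $O(\log n)$, and at most $K\log^2n$ vertices. For such a component we try all advice of length $K\log n$, up to a translation, until every tile has a patch. By Lemmas~\ref{lem:patch} and \ref{lem:advice} we succeed, and we apply Proposition~\ref{prop:glue}.

For the giant, we must choose the advice separately in different regions. First compute the frame $z$ with no advice. By Lemma~\ref{lem:remove}, each connected union of discs of bad sites has diameter less than $s_J$. Now give the true advice for any subset of the groups. Following parents up to a prescribed object or to level $J$ shows that every vertex $v$ receives a position within $Cs_J$ of $v+f_1(v)$. Moreover this position depends only on the advice within distance $Cs_J$ of $v$.

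Put $\Lambda=(\log n)^{40}$ and $\Lambda_0=(\log n)^{31}$, and divide the plane into squares of side $\Lambda$. A \emph{repair} for such a square $W$ is a frame with the following properties.
\begin{itemize}
\item Every tile meeting $3W$ has a patch.
\item No vertex is more than $\Lambda_0$ from its position in $z$.
\item Let $X$ be the set of $z$-positions of the vertices which are pinned or have been moved. Then $X$ lies within $20\Lambda$ of $W$, and a greedily chosen maximal $\Lambda_0$-separated subset of $X$ has at most $\log^2n$ points. We call these points the \emph{marks}.
\end{itemize}

Consider the true advice for those groups whose images under $x\mapsto x+f_1(x)$ come within $10\Lambda$ of $W$. Near $3W$ the resulting frame agrees with the frame of Lemma~\ref{lem:patch}. It changes only vertices within $Cs_J$ of $K\log n$ sites, so it is a repair. By Lemma~\ref{lem:advice} it is described by $K\log n$ bits, using the list of vertices whose $z$-positions are within $20\Lambda$ of $W$. Hence in polynomial time we find some repair for each square $W$ within $2\Lambda$ of a point of $z$.

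The repairs that we find need not be the true ones, and they need not agree. To combine them, take the discs of radius $10\Lambda_0$ about all the marks. Each square $W$ contains $O(\log^2n)$ marks in total. So each component $\Xi$ of the union of these discs has diameter $O(\Lambda_0\log^2n)$, which is much less than $\Lambda$. Choose a square $W$ which meets $\Xi$, and use its repair for all vertices with $z_v\in\Xi$. All other vertices keep their positions and are not pinned.

Let $Q$ be a tile. If $3Q$ comes within $2\Lambda_0$ of a mark, then on $3Q$ the combined frame agrees with the repair chosen for the component of that mark. Otherwise it agrees on $3Q$ with every repair. In both cases we have already found a patch for $Q$. Proposition~\ref{prop:glue} now gives a realisation of the giant.

Finally we place the components far apart. The patches have dyadic coordinates with $K\log n$ bits, so all margins are at least $n^{-K}$. We may therefore round and rescale, to obtain integer coordinates and an integer threshold with $K\log n$ bits. The events that we assumed fail with probability $O(n^{-2})$, and so with probability $O(1/n)$ when there are exactly $n$ points. This completes the proof. \qed

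\section{Concluding remarks}\label{sec:conc}

We have seen that sparse random geometric graphs can be realised exactly in polynomial time, for every fixed $r$ outside a bounded interval $[r_c,r_0)$. What happens inside this interval? Just above $r_c$ we expect the giant component to be far from rigid at the scale of an edge, so two local realisations need not be close enough to be averaged. It would be very interesting either to find an algorithm there, or to find evidence that the problem is hard on average.

Our algorithm is not practical. Can the exponent in the running time be made independent of the constant $r$? It is also natural to ask about higher dimensions, and about densities which are not uniform. Our use of isotropy in Lemma~\ref{lem:fpp} would have to be replaced in the latter case.

Finally, we find just one realisation. Can we sample in polynomial time from the conditional distribution of the hidden points, given the graph? A positive answer would mean that everything which the graph reveals about the points can be learnt efficiently.

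\end{document}
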